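\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Kodaira dimension of complex Finsler manifolds]
{Holomorphic sectional curvature and Kodaira dimension of complex Finsler
manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wan proved that a compact strongly pseudoconvex complex Finsler manifold has
Kodaira dimension $-\infty$ if its holomorphic sectional curvature is
semi-positive and not identically zero, and a certain tensor vanishes. We prove
this theorem by integrating by parts on the tangent bundle and differentiating an
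exponential in normal coordinates. Neither the curvature of direct images nor
Gauduchon metrics are used. We also prove Wan's Schwarz lemma without the
Omori--Yau maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives short proofs of the two theorems of Wan \cite{Wan} on the
holomorphic sectional curvature $K_G$ of a complex Finsler metric $G$ (see
Definition \ref{def:K}). Our main object is the second of them, on the Kodaira
dimension. Its proof occupies Sections \ref{sec1} and \ref{sec3}. All manifolds
are assumed connected.

The first theorem concerns negative curvature. The Schwarz lemma of Ahlfors
\cite{Ahl} was extended to complete domains by Yau \cite{Yau78}. Wan allowed the
target to be Finsler when the domain is a Riemann surface, and Nie and Zhong
\cite{NZ} later treated K\"ahler domains of higher dimension.

\begin{thm}[\cite{Wan}]\label{thm:S}
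Let $f:(M,G_1)\to(N,G_2)$ be a holomorphic map from a complete Riemann surface to
a complex Finsler manifold. Suppose that $K_{G_1}\geq K_1$ and $K_{G_2}\leq K_2<0$
for constants $K_1,K_2$. Then
\[
f^*G_2\leq \max\Big\{\frac{K_1}{K_2},0\Big\}\,G_1 .
\]
\end{thm}

The proof in \cite{Wan} rests on the Omori--Yau maximum principle. In Section
\ref{sec2} we use uniformization and a cut-off function instead.

The second theorem concerns positive curvature. Answering a question of Yau, Yang
\cite{Yang16} showed that a compact Hermitian manifold whose holomorphic sectional
curvature is semi-positive and somewhere positive has no nonzero pluricanonical
sections; see also Balas \cite{Bal} and Li \cite{Li}. Wan extended this to the
strongly pseudoconvex Finsler metrics that satisfy
\begin{equation}\label{W}
\bar\p\hat G(\overline{\hat P})=0 .
\end{equation}
This condition is written out in Section \ref{sec1}. It holds for every Hermitian
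metric. By recent work of Ge--Zhou \cite{GZ} and Li--Qiu \cite{LQ}, it also holds
for every K\"ahler--Finsler metric. In that smaller class, Li and Qiu deduce
rational connectedness from $K_G>0$ by passing to a K\"ahler metric.

\begin{thm}[\cite{Wan}]\label{thm:K}
Let $G$ be a strongly pseudoconvex complex Finsler metric satisfying \eqref{W} on
a compact complex manifold $M$. If $K_G\geq0$ and $K_G\not\equiv0$, then
$H^0(M,mK_M)=0$ for all $m\geq1$. That is, $\kappa(M)=-\infty$.
\end{thm}

Wan's proof has two stages. First, $T^*M$ is written as a direct image from
$P(TM)$, and Berndtsson's curvature formula \cite{Bern}, with its exact remainder
term, yields a Hermitian metric whose two scalar curvatures add up to a fibre
integral of $K_G$. Then the argument of Balas and Yang is applied to that metric;
this needs Gauduchon's existence theorem \cite{Gau} and a Bochner formula.

We replace both stages by one computation. A pluricanonical section
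$f\,(dz^1\wedge\dots\wedge dz^n)^{\otimes m}$ defines a measure
$d\mu=|f|^{4/m}e^{-G}d\lambda(z)\,d\lambda(v)$ on $TM$, where $\lambda$ is Lebesgue
measure. We show that
\[
\int_{TM}\frac{\p^2\chi}{\p z^i\p\bar z^j}\,v^i\bar v^j\,d\mu
\ \geq\ \frac12\int_{TM}\chi\,G^2K_G\,d\mu
\]
for every smooth function $\chi\geq0$ on $M$, and then take $\chi=1$. The
inequality comes from $\p_i\p_{\bar j}e^{u}=(u_iu_{\bar j}+u_{i\bar j})e^{u}$ in
suitable coordinates. No differential equation is solved, and the Hermitian case
is proved along the way.

\begin{rem}
Several ingredients are known. Averaging holomorphic sectional curvature over
directions goes back to Berger \cite{Ber}. The moments
$\int v^i\bar v^je^{-G}d\lambda(v)$ on the left-hand side are, up to a conformal
factor, the $L^2$-metric used in \cite{Wan}, and they are a complex form of the
Binet--Legendre metric \cite{MT}. The two local lemmas of Section \ref{sec1} are
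essentially known too, and are credited and proved there. Our contribution is to
weight the moments by the pluricanonical section itself, which gives the inequality
above. The proof shows directly that $K_M$ is not pseudoeffective, a conclusion
that can also be reached by combining \cite{Wan,Yang16,Yang19}.
\end{rem}

\section{Holomorphic sectional curvature in normal coordinates}\label{sec1}

In this section we set up the notation and show that \eqref{W} provides
coordinates in which $K_G$ is given by a single second derivative of $G$.

Let $M$ be a complex manifold of dimension $n$. A holomorphic chart $z$ on $M$
gives coordinates $(z,v)$ on the holomorphic tangent bundle $TM$. A \emph{complex
Finsler metric} is a continuous function $G$ on $TM$, smooth and positive off the
zero section, with $G(z,tv)=|t|^2G(z,v)$ for $t\in\CC$. Indices before a semicolon
denote derivatives in $v$, and indices after it denote derivatives in $z$. Repeated
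indices are summed. The metric is \emph{strongly pseudoconvex} if the Hermitian
form
\[
\langle a,b\rangle=G_{k\bar l}(z,v)\,a^k\bar b^l,\qquad \|a\|^2=\langle a,a\rangle,
\]
is positive definite for each $v\neq0$. Homogeneity gives the Euler identities
$G_kv^k=G_{\bar l}\bar v^l=G$ and $G_{k\bar l}\bar v^l=G_k$.

\begin{defn}\label{def:K}
For a germ of holomorphic curve $\varphi(w)$ in $M$ with $\varphi'(0)\neq0$, put
$\rho=G(\varphi,\varphi')$. The metric $\varphi^*G=\rho\,|dw|^2$ has Gaussian
curvature $K_{\varphi^*G}=-2\rho^{-1}(\log\rho)_{w\bar w}$. The \emph{holomorphic
sectional curvature} $K_G(z,v)$ is the supremum of $K_{\varphi^*G}(0)$ over all
germs with $\varphi(0)=z$ and $\varphi'(0)=v$. It depends only on $z$ and the line
$\CC v$.
\end{defn}

For the rest of this section $G$ is strongly pseudoconvex. In each chart define
$\Gamma=(\Gamma^k(z,v))$, for $v\ne0$, by
\begin{equation}\label{Gamma}
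G_{k\bar l}\,\Gamma^k=G_{\bar l;i}\,v^i .
\end{equation}
The objects in \eqref{W} are the horizontal radial vector field
$\hat P=v^i\,\p/\p z^i-\Gamma^k\,\p/\p v^k$ and the tensor
$\hat G=G_{jl}\,\delta v^j\otimes\delta v^l$. Here $\{\delta v^j\}$ is the
holomorphic frame dual to the frame $\{\p/\p v^j\}$ of the vertical bundle. Thus
\eqref{W} says that $\overline{\hat P}(G_{jl})=0$ or, after conjugation,
\begin{equation}\label{Wloc}
G_{\bar j\bar l;i}\,v^i=G_{k\bar j\bar l}\,\Gamma^k .
\end{equation}

We first recall the usual coordinate formula for $K_G$ (see \cite[\S2.5]{AP}).

\begin{lemma}\label{lem:K}
In every chart, $\frac12G^2K_G=-G_{;i\bar j}v^i\bar v^j+\|\Gamma\|^2$. In
particular, $K_G$ is continuous off the zero section.
\end{lemma}

\begin{proof}
Take $\varphi$ as in Definition \ref{def:K} and put $\xi=\Gamma+\varphi''(0)$. The
chain rule, \eqref{Gamma} and the Euler identities give, at $w=0$,
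\[
\rho=\|v\|^2,\qquad \rho_w=\langle\xi,v\rangle,\qquad
\rho_{w\bar w}=G_{;i\bar j}v^i\bar v^j-\|\Gamma\|^2+\|\xi\|^2 .
\]
Hence
\[
\tfrac12G^2K_{\varphi^*G}(0)=-\rho_{w\bar w}+\frac{|\rho_w|^2}{\rho}
=-G_{;i\bar j}v^i\bar v^j+\|\Gamma\|^2
-\Big(\|\xi\|^2-\frac{|\langle\xi,v\rangle|^2}{\|v\|^2}\Big).
\]
The last bracket is nonnegative by the Cauchy--Schwarz inequality, and it vanishes
when $\varphi''(0)=-\Gamma$.
\end{proof}

The next lemma is the only place where \eqref{W} is used.

\begin{lemma}\label{lem:N}
If $G$ satisfies \eqref{W}, then every $p\in M$ is the centre of a holomorphic
chart in which
\begin{equation}\label{normal}
\tfrac12G^2K_G=-G_{;i\bar j}\,v^i\bar v^j\qquad\text{at $(p,v)$, for all $v\neq0$.}
\end{equation}
\end{lemma}

\begin{proof}
Start with any chart $z$ centred at $p$. Differentiating \eqref{Gamma} in
$\bar v^j$ and using \eqref{Wloc}, we get $G_{k\bar l}\,\p\Gamma^k/\p\bar v^j=0$.
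So $\Gamma(0,\cdot)$ is holomorphic on $\CC^n\setminus\{0\}$. By \eqref{Gamma} we
also have $\Gamma(0,tv)=t^2\Gamma(0,v)$. Hence $\Gamma(0,\cdot)$ is bounded near
the origin and extends holomorphically across it. Its Taylor series then shows that
$\Gamma(0,v)=Q(v,v)$ for a symmetric $\CC$-bilinear map $Q$.

Define a new chart $\zeta$ by $z=\zeta-\frac12Q(\zeta,\zeta)$. In this chart the
metric is
\[
\tilde G(\zeta,v)=G\big(\zeta-\tfrac12Q(\zeta,\zeta),\ v-Q(\zeta,v)\big),
\]
so $\tilde G_{;i}v^i=G_{;i}v^i-G_kQ^k(v,v)$ at $\zeta=0$. Differentiating in
$\bar v^l$ gives
\[
\tilde G_{\bar l;i}v^i=G_{\bar l;i}v^i-G_{k\bar l}Q^k(v,v)=0\qquad\text{at }\zeta=0 .
\]
Thus $\tilde\Gamma(0,v)=0$ for all $v\ne0$, and Lemma \ref{lem:K} gives
\eqref{normal}.
\end{proof}

\begin{rem}
The first step of the proof shows that \eqref{W} is equivalent to the holomorphy of
$\Gamma$ in $v$; the identity behind this is also in \cite[Lemma 2.6]{LQ}. Such
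metrics are the generalized Berwald metrics of Aldea and Munteanu \cite{AM}. The
second step is the classical construction of normal coordinates for a torsion-free
connection.
\end{rem}

\section{Schwarz lemma for complete Riemann surfaces}\label{sec2}

In this section we prove Theorem \ref{thm:S}. Only Definition \ref{def:K} is
needed, so $G_2$ need not be strongly pseudoconvex. We combine the cut-off argument
of Yau's $L^2$ Liouville theorem \cite{Yau76} with a dilation as in Ahlfors
\cite{Ahl}.

We may assume $K_1<0$, since otherwise we can replace $K_1$ by $-\varepsilon$ and
let $\varepsilon\to0$. After multiplying $G_1$ by $|K_1|$ and $G_2$ by $|K_2|$, we
have $K_1=K_2=-1$, and the claim becomes $f^*G_2\leq G_1$.

\begin{lemma}\label{lem:area}
The claim holds if $f^*G_2$ has finite area.
\end{lemma}

\begin{proof}
Gradients, Laplacians and integrals are taken with respect to $G_1$. The function
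$u=\log(f^*G_2/G_1):M\to[-\infty,\infty)$ is continuous, and $\int_Me^u<\infty$ by
assumption. Where $u$ is finite it is smooth, and $K_{f^*G_2}\leq-1$ by Definition
\ref{def:K}. At such points
\[
\Delta u=2K_{G_1}-2e^uK_{f^*G_2}\geq2(e^u-1)\geq2u .
\]
The function $u_+=\max(u,0)$ is locally Lipschitz, is supported where $u$ is smooth,
and satisfies $u_+^2\leq e^u$. Fix $o\in M$ and let
$\eta=\max(1-d(o,\cdot)/R,\,0)$, which has compact support by completeness. Then
\[
2\int_M\eta^2u_+^2\leq\int_M\eta^2u_+\Delta u
=\int_Mu_+^2|\nabla\eta|^2-\int_M|\nabla(\eta u_+)|^2\leq\frac1{R^2}\int_Me^u .
\]
Letting $R\to\infty$ gives $u_+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Passing to the universal cover, we may assume by the uniformization theorem that
$M$ is the unit disc $\DD$, the plane $\CC$, or the sphere $\CC\cup\{\infty\}$.

If $M=\DD$, put $f_r(w)=f(rw)$ for $0<r<1$. Since $f_r$ is holomorphic near
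$\overline\DD$, the area of $f_r^*G_2$ is finite. Lemma \ref{lem:area} gives
$f_r^*G_2\leq G_1$, and we let $r\to1$.

In the other two cases, fix $a\in\CC$. Apply the case just proved to the map
$w\mapsto f(a+Rw)$ and the Poincar\'e metric $4(1-|w|^2)^{-2}|dw|^2$ on $\DD$. At
$w=0$ we get $R^2G_2(f(a),f'(a))\leq4$ for every $R>0$. So $f$ is constant, and the
claim holds.
\end{proof}

\section{Semi-positive curvature and the canonical bundle}\label{sec3}

In this section we prove Theorem \ref{thm:K}. Throughout, $G$ is strongly
pseudoconvex and satisfies \eqref{W}.

\subsection{An integral inequality on the tangent bundle}

A \emph{plurisubharmonic weight} on $K_M$ assigns to each holomorphic chart $z$ a
locally integrable plurisubharmonic function $\psi$, in such a way that for two
charts $z,\tilde z$,
\begin{equation}\label{weight}
\psi=\tilde\psi+\log|J|^2,\qquad J=\det(\p\tilde z/\p z).
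\end{equation}
On a compact manifold, $K_M$ is called \emph{pseudoeffective} if such a weight
exists. Since $\log|J|^2$ is pluriharmonic, a plurisubharmonic function in one chart
determines a plurisubharmonic weight over the domain of that chart.

The coordinate change $(z,v)\mapsto(\tilde z,\tilde v)$ on $TM$ has real Jacobian
$|J|^4$. So by \eqref{weight},
\[
d\mu_\psi=e^{2\psi(z)-G(z,v)}\,d\lambda(z)\,d\lambda(v)
\]
is a well-defined measure on $TM$. Also, for a smooth function $\chi$ on $M$, the
Levi form $\chi_{;i\bar j}v^i\bar v^j$ is a well-defined function on $TM$.

\begin{prop}\label{prop}
For every plurisubharmonic weight $\psi$ on $K_M$ and every smooth function
$\chi\geq0$ with compact support in $M$,
\begin{equation}\label{main}
\int_{TM}\chi_{;i\bar j}\,v^i\bar v^j\,d\mu_\psi\ \geq\
\frac12\int_{TM}\chi\,G^2K_G\,d\mu_\psi .
\end{equation}
\end{prop}

\begin{proof}
Over a compact subset of a chart, $\psi$ is bounded above. By homogeneity, $K_G$ is
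bounded there, $G\geq c|v|^2$ for some $c>0$, and each derivative of $G$ in
$z,\bar z$ is $O(|v|^2)$. So all the integrals below converge absolutely, and
Fubini's theorem and dominated convergence apply. We differentiate only in
$z,\bar z$ at fixed $v\neq0$, so the zero section plays no role.

Both sides of \eqref{main} are linear in $\chi$. By a partition of unity we may
assume that $\chi$ is supported in one chart. There, convolution gives smooth
plurisubharmonic functions decreasing to $\psi$ near the support of $\chi$. By
dominated convergence we may therefore shrink $M$ and assume that $\psi$ is smooth.

In any chart, consider the continuous densities
\begin{align*}
\alpha&=\Big(\int_{\CC^n}\big(e^{2\psi-G}\big)_{;i\bar j}\,v^i\bar v^j\,
d\lambda(v)\Big)\,d\lambda(z),\\
\beta&=\Big(\int_{\CC^n}\tfrac12G^2K_G\,e^{2\psi-G}\,d\lambda(v)\Big)\,d\lambda(z).
\end{align*}
For every test function $\chi$ supported in that chart, the right side of
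\eqref{main} is $\int\chi\beta$. Integrating by parts in $z^i$ and $\bar z^j$, the
left side is $\int\chi\alpha$. Neither side of \eqref{main} depends on coordinates,
so \emph{$\alpha$ and $\beta$ do not depend on the chart}.

It remains to show that $\alpha\geq\beta$ at each point $p$, and we may do this in
the chart of Lemma \ref{lem:N}. At $(p,v)$, plurisubharmonicity and \eqref{normal}
give
\begin{align*}
\big(e^{2\psi-G}\big)_{;i\bar j}\,v^i\bar v^j
&=\Big(\big|(2\psi-G)_{;i}v^i\big|^2+2\psi_{;i\bar j}v^i\bar v^j
-G_{;i\bar j}v^i\bar v^j\Big)e^{2\psi-G}\\
&\geq\tfrac12G^2K_G\,e^{2\psi-G}.
\end{align*}
Integrating over $v$ finishes the proof.
\end{proof}

\subsection{Application to pluricanonical sections}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Suppose that $K_M$ has a plurisubharmonic weight $\psi$. As $M$ is compact, we may
take $\chi=1$ in \eqref{main}, which gives
\[
\int_{TM}G^2K_G\,d\mu_\psi\leq0 .
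\]
But $G^2K_G$ is nonnegative, and it is positive on a nonempty open set. The density
of $\mu_\psi$ is positive almost everywhere, because $\psi$ is locally integrable.
So the integral is positive, a contradiction. Hence $K_M$ is not pseudoeffective.

A nonzero section of $mK_M$, written in each chart as
$f\,(dz^1\wedge\dots\wedge dz^n)^{\otimes m}$, would give the plurisubharmonic
weight $\psi=\frac1m\log|f|^2$. Therefore $H^0(M,mK_M)=0$ for all $m\geq1$.
\end{proof}

\end{document}
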